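\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\mon}{\mathsf{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\stb}{,\ldots,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
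\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[The real Horn problem]{On the existence of real solutions to Schubert problems: the real Horn problem is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horn's inequalities decide whether three Schubert varieties in a complex Grassmannian meet for every choice of flags, and this can be tested in polynomial time. We prove that the same question for real Grassmannians is NP-hard under randomized reductions, even for zero-dimensional problems written in unary. The proof rests on a real geometric form of the Weyl character formula modulo 2: a staircase condition can be placed so that all the solutions which cancel modulo 2 in that formula become non-real. We also show that Hopf's problem on nonsingular bilinear maps is a real Schubert problem of lines. This yields real Schubert varieties which always meet, although no product of mod 2 or twisted integral Schubert classes detects this.
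\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the question of which Schubert problems always have a real solution.

\subsection{The real Horn problem}
A \emph{Schubert problem} $\cP$ on $\Gr_k(\R^n)$ is a list of partitions $\la^i\subseteq k\times(n-k)$. We call it \emph{solvable over $\R$} if
\[
\bigcap_i\si_{\la^i}(F^i_\bullet)\neq\emptyset\qquad\text{in }\Gr_k(\R^n)
\]
for all real flags $F^i_\bullet$. If the expected dimension is zero, we write $\deg\cP$ for the generic number of complex solutions, and $\low\cP$ for the least number of real solutions for generic real flags. In this case $\cP$ is solvable over $\R$ iff $\low\cP>0$.

Solvability over $\C$ is completely understood. It holds iff the product of the Schubert classes is nonzero. By the work of Klyachko \cite{Klyachko} and Knutson--Tao \cite{KT} this is equivalent to Horn's inequalities, see \cite{FultonHorn}, and it can be decided in polynomial time \cite{DM}, \cite{MNS}, \cite{BI}. By the \emph{real Horn problem} we mean deciding whether a triple of partitions is solvable over $\R$.

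The largest number of real solutions is also known: it is $\deg\cP$, by a theorem of Vakil \cite{Vakil}. For the smallest number, the cohomology of the real Grassmannian provides lower bounds. With mod 2 coefficients one gets $\low\cP\equiv\deg\cP \pmod 2$. With rational coefficients, Matszangosz \cite{Matszangosz} and Feh\'er--Matszangosz \cite{FMhalving} proved that $\low\cP$ for a doubled problem is at least the degree of the problem of half the size. In particular, a problem of even degree can be solvable over $\R$. Exact values are known in special families, for example in \cite{FMreal}. For the related theory of osculating flags see \cite{HHS}, \cite{MT}.

In view of these results one may hope for a real Schubert calculus which decides solvability as effectively as the complex one. We show that, under a standard complexity assumption, there is none.

\subsection{Complexity}
Our main result is the following (Theorem \ref{thm:hard} and Corollary \ref{cor:hard}).

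\begin{theorem*}
The real Horn problem is NP-hard under randomized reductions, even for zero-dimensional problems written in unary. In particular, it has no polynomial time algorithm unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem*}

Over $\C$, a violated Horn inequality is a short certificate that the Schubert varieties can be moved apart. Over $\R$ there is no such system of certificates, unless the polynomial hierarchy collapses. If the dimensions are written in binary, it is already NP-hard in the same sense to decide whether linear subspaces of given dimensions always have a real transversal line (Theorem \ref{thm:hardlines}).

Computing the \emph{degree} of a Schubert problem given in unary was recently shown to be hard. See \cite{Margins} for Littlewood--Richardson coefficients, and \cite{Sandwich} for Schubert coefficients and their parity; the latter also reports a result of Panova on the Littlewood--Richardson case. Hardness of the degree, or of its parity, does not imply our theorem. The missing step is to construct real flags for which no solution is real.

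\subsection{Staircase conditions}
Let $\de=(k-1\stb 1,0)$. The Schur polynomial $s_\de=\prod_{i<j}(x_i+x_j)$ is congruent to the Vandermonde determinant modulo 2. The Weyl character formula therefore gives
\begin{equation}\label{eq:weyl}
s_\la\, s_\de\equiv\mon_{\la+\de}\pmod 2,
\end{equation}
where $\mon_\mu$ denotes the monomial symmetric polynomial. This identity is familiar from the Steinberg module in characteristic 2. Our main geometric result realizes the cancellation in \eqref{eq:weyl} by complex conjugation. The following is Theorem \ref{thm:staircase}.

\begin{theorem*}
Let $\cP$ be a zero-dimensional problem consisting of two conditions which cut out $\PP^{d_1}\times\dots\times\PP^{d_k}\subseteq\Gr_k(\R^n)$, and of the conditions $\la^1,\de\stb\la^m,\de$. Assume that $\la^i_j-\la^i_{j+1}\geq 2(k-j)-1$ for all $i$ and all $j<k$. Let $M$ be the coefficient of $x_1^{d_1}\cdots x_k^{d_k}$ in $\prod_i\mon_{\la^i+\de}$. Then
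\[
\low\cP\leq M,\qquad \low\cP\equiv M\pmod 2 .
\]
\end{theorem*}

\subsection{Lines and vector fields on spheres}
The last result is unconditional. It shows that cohomology does not decide solvability over $\R$. Write $q=2^{4a+b}\cdot(\text{odd})$ with $0\leq b\leq3$, and let $\rho(q)=8a+2^b$ be the Radon--Hurwitz number. The following combines Corollary \ref{cor:adams} and Theorem \ref{thm:blind}.

\begin{theorem*}
Let $p\geq2$. In $\R^{pq}$, the problem of finding a 2-plane which meets a subspace of dimension $q$ and $p+1$ subspaces of codimension $q$ is solvable over $\R$ iff $p>\rho(q)$.

If $q$ is a power of $2$ and $\rho(q)<p\leq q$, then for this problem, and for every stronger one, the products of the mod 2 and of the twisted integral Schubert classes vanish.
\end{theorem*}

The first part is a reduction to Adams' theorem \cite{Adams}.

\subsection{What remains open}
We do not determine $\low\cP$ in general. Our hardness proof uses the randomized isolation theorem of Valiant and Vazirani \cite{VV}, and we do not know a deterministic reduction from an NP-complete problem. The examples which cohomology fails to detect have positive expected dimension. See also Question \ref{q:even}.

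\section{Preliminaries}

We fix notation and recall two standard constructions. The dimension of a real set always means its semialgebraic dimension \cite[Section 2.8]{BCR}. We write $[k]=\{1\stb k\}$, and $|\mu|$ for the sum of the entries of $\mu$.

\subsection{Schubert problems}
For $\la\subseteq k\times(n-k)$ and a complete flag $F_\bullet$, let
\[
\si_\la(F_\bullet)=\{U:\ \dim U\cap F_{n-k+j-\la_j}\geq j\ \text{ for all }j\in[k]\}.
\]
The expected dimension of a problem $(\la^i)$ is $k(n-k)-\sum|\la^i|$. Since the Grassmannian is compact, the tuples of flags which admit a solution form a closed set. So solvability may be tested on any dense set of tuples.

Suppose that the expected dimension is zero. A tuple of flags is \emph{generic} if the complex Schubert varieties meet transversally, or equivalently if they meet in exactly $\deg\cP$ points. The generic real tuples form a dense open set \cite{Kleiman}, and the number of real solutions is locally constant on it. Non-real solutions come in pairs, so
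\begin{equation}\label{eq:parity}
\low\cP\equiv\deg\cP\pmod2 .
\end{equation}

\subsection{Products of projective spaces}\label{subsec:product}
Let $d\in\N^k$ and $n=k+|d|$. Write $\R^n=V_1\oplus\dots\oplus V_k$, where the $V_j$ are consecutive coordinate subspaces of dimension $d_j+1$. Set
\[
\ka_j=d_{j+1}+\dots+d_k,\qquad \ka'_j=d_1+\dots+d_{k-j}.
\]
For the standard flag $E_\bullet$ and the opposite flag $E'_\bullet$, the conditions $\ka$ and $\ka'$ say that
\[
\dim U\cap(V_1+\dots+V_j)\geq j,\qquad \dim U\cap(V_j+\dots+V_k)\geq k-j+1
\]
for all $j$. They force $U\cap V_j\neq0$, so
\[
\si_\ka(E_\bullet)\cap\si_{\ka'}(E'_\bullet)=\Pi:=\PP(V_1)\times\dots\times\PP(V_k).
\]
Over $\C$ the class of $\si_\la$ restricts to $s_\la(x_1\stb x_k)$ on $\Pi$, where the $x_j$ are the hyperplane classes. Hence for a zero-dimensional problem
\begin{equation}\label{eq:degree}
\deg(\ka,\ka',\nu^1\stb\nu^r)=[x^d]\ s_{\nu^1}\cdots s_{\nu^r},
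\end{equation}
where $[x^d]$ denotes the coefficient of $x_1^{d_1}\cdots x_k^{d_k}$.

\subsection{Reduction to three conditions}
It is well known that a multiple Littlewood--Richardson coefficient is an ordinary one for larger partitions, see e.g.\ \cite{Zelevinsky}. We need a geometric version which is valid over $\R$.

\begin{lemma}\label{lem:three}
Let $\cP=(\la^0\stb\la^r)$ be a problem on $\Gr_k(\R^n)$, and put $l=n-k$. For $i\in[r]$ and $j\in[k]$ set
\begin{gather*}
\al_{(i-1)k+j}=(r-i)l+\la^i_j,\qquad \be_{(i-1)k+j}=(r-i)l,\\
\ga_j=(r-1)l+\la^0_j .
\end{gather*}
Then $\cP'=(\al,\be,\ga)$ on $\Gr_{rk}(\R^{rn})$ has the same expected dimension as $\cP$, and it is solvable over $\R$ iff $\cP$ is. In the zero-dimensional case $\deg\cP'=\deg\cP$ and $\low\cP'=\low\cP$.
\end{lemma}

\begin{proof}
We have $|\al|+|\be|+|\ga|=(r^2-1)kl+\sum|\la^i|$, so the expected dimensions agree.

Let $E_\bullet,E'_\bullet$ be opposite flags, let $W_i=E_{in}\cap E'_{(r-i+1)n}$, and let $F^i_\bullet$ be the flag cut out on $W_i$ by $E_\bullet$. As in Section \ref{subsec:product}, a point of $\si_\al(E_\bullet)\cap\si_\be(E'_\bullet)$ meets each $W_i$ in dimension at least $k$. So this intersection consists of the sums $U_1\oplus\dots\oplus U_r$ with $U_i\in\si_{\la^i}(F^i_\bullet)\subseteq\Gr_k(W_i)$.

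Let $G_\bullet$ be a flag such that $G_n$ projects isomorphically onto each $W_i$, and use the projections to identify each $W_i$ with $G_n$. Then $(\bigoplus U_i)\cap G_n=\bigcap U_i$. So $\bigoplus U_i$ lies in $\si_\ga(G_\bullet)$ iff $U_1=\dots=U_r\in\si_{\la^0}(F^0_\bullet)$, where $F^0_\bullet=(G_1\stb G_n)$.

Thus the solutions for $(E_\bullet,E'_\bullet,G_\bullet)$ and for $(F^0_\bullet\stb F^r_\bullet)$ are in bijection, over $\R$ and over $\C$. Triples of this kind form a dense open set, and every tuple $(F^i_\bullet)$ arises from one. The claims follow.
\end{proof}

\section{The Weyl character formula modulo 2, over the reals}\label{sec:staircase}

Let $k\geq2$. Call $\mu\in\N^k$ \emph{spaced} if $\mu_a-\mu_{a-1}\geq2a-2$ for $2\leq a\leq k$. For such $\mu$ define the partition
\[
\la(\mu)=(\mu_k\stb\mu_1)-\de .
\]
Let $\mu^1\stb\mu^m$ be spaced, with $m\geq1$, and let $d\in\N^k$ satisfy $|d|=\sum_i|\mu^i|$. Since $|\la(\mu)|+|\de|=|\mu|$, the problem
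\[
\cP(d;\mu^1\stb\mu^m)=\big(\ka,\ \ka',\ \la(\mu^1),\de\stb\la(\mu^m),\de\big)
\]
on $\Gr_k(\R^{k+|d|})$ is zero-dimensional.

\begin{theorem}\label{thm:staircase}
Let $\cP=\cP(d;\mu^1\stb\mu^m)$ and $M=[x^d]\,\mon_{\mu^1}\cdots\mon_{\mu^m}$. Then
\[
\low\cP\leq M,\qquad\low\cP\equiv M\pmod2 .
\]
In particular $\low\cP=M$ whenever $M\leq1$, which is always the case for $m=1$.
\end{theorem}

\begin{example}
Let $k=2$ and $\mu^i=(0,b_i)$ with $b_i\geq2$. Then $M$ is the number of subsets $I\subseteq[m]$ with $\sum_{i\in I}b_i=d_1$. For $b=(2,3,7)$ and $d=(6,6)$ we get the problem $\si_6^3\si_2\si_1^4$ of lines in $\PP^{13}$. It has $48$ solutions, and $M=0$, so all of them can be non-real.

For $k=3$, $\mu=(0,2,6)$ and $d=(3,3,2)$ we get $\si_{52}\si_{63}\si_{41}\si_{21}$ on $\Gr_3(\R^{11})$. It has $14$ solutions, and again $M=0$.
\end{example}

The congruence follows from \eqref{eq:weyl}, \eqref{eq:parity} and \eqref{eq:degree}. The rest of the section proves the inequality, and we first give an outline.

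On $\Pi$, the condition $\la(\mu)$ is a system of rank conditions on $k$ vectors $v_1\stb v_k$, one from each factor. We impose the staircase condition on the same vectors, after mapping them to a complex vector space and rotating each one by a different angle. In \textbf{Sections \ref{subsec:thin} and \ref{subsec:model}} we show that for real vectors this forces some $v_j$ to vanish, outside a set whose codimension is larger than expected. What is left is a system of the same kind on $k-1$ vectors. In \textbf{Section \ref{subsec:induction}} we iterate this and arrive at linear systems, indexed by the monomials of $\mon_\mu$.

\subsection{A dimension count}\label{subsec:thin}
Let $\ell\geq2$. Call a sequence $r_1\stb r_{\ell-1}\in\C^\ell$ \emph{thin} if for every $a$ the real and imaginary parts of $r_1\stb r_a$ span a subspace of $\R^\ell$ of dimension at most $a$. These subspaces are nested, so they can be refined to a complete flag. Thus a sequence is thin iff there is a complete flag $B_\bullet$ in $\R^\ell$ with
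\begin{equation}\label{eq:thin}
r_a\in B_a\otimes\C\qquad\text{for all }a .
\end{equation}

\begin{lemma}\label{lem:thin}
Let $H\subset\C^\ell$ be a complex hyperplane, and let $T\subseteq H^{\ell-1}$ be the set of thin sequences.
\begin{itemize}
\item[i)] If $H=\overline H$, then $T$ has real codimension at least $\binom{\ell-1}2$ in $H^{\ell-1}$. The sequences in $T$ which are linearly dependent over $\C$ have real codimension at least $\binom{\ell-1}2+1$.
\item[ii)] If $H\neq\overline H$, then $T$ has real codimension at least $\binom\ell2+1$ in $H^{\ell-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The real dimension of $H^{\ell-1}$ is $2(\ell-1)^2$.

i) We may take $B_\bullet$ to be a complete flag in $H\cap\R^\ell\cong\R^{\ell-1}$. Such flags form a manifold of dimension $\binom{\ell-1}2$. For each of them, the sequences satisfying \eqref{eq:thin} form a real vector space of dimension $\ell(\ell-1)$, and the dependent sequences form a proper algebraic subset of it. Both claims follow from
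\[
2(\ell-1)^2-\ell(\ell-1)-\tbinom{\ell-1}2=\tbinom{\ell-1}2 .
\]

ii) Now $P=H\cap\R^\ell$ has dimension $\ell-2$. Let $\widetilde T$ be the set of pairs $(r,B_\bullet)$ with $r\in H^{\ell-1}$ satisfying \eqref{eq:thin}. Given $B_\bullet$, let $b$ be the largest index with $B_b\subseteq P$, so that $0\leq b\leq\ell-2$. The flags with a given $b$ form a set of dimension at most $\binom\ell2-2b$. The complex dimension of $(B_a\otimes\C)\cap H$ is $a$ for $a\leq b$, and $a-1$ for $a>b$. So the fiber of $\widetilde T$ over $B_\bullet$ has real dimension $(\ell-1)(\ell-2)+2b$, and
\[
\dim\widetilde T\leq\tbinom\ell2+(\ell-1)(\ell-2)=2(\ell-1)^2-\tbinom\ell2 .
\]

For every $(r,B_\bullet)\in\widetilde T$ we have $r_{b+1}\in(B_{b+1}\otimes\C)\cap H=B_b\otimes\C$. Hence \eqref{eq:thin} still holds if $B_{b+1}$ is replaced by any subspace strictly between $B_b$ and $B_{b+2}$. So every fiber of the surjection $\widetilde T\to T$ contains a circle, and $\dim T\leq\dim\widetilde T-1$.
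\end{proof}

\subsection{The model systems}\label{subsec:model}
Fix $z_1\stb z_k\in\C^*$ such that $z_j/z_l\notin\R$ for $j\neq l$. Let $\mu$ be spaced, and put $\mu_0=0$. For $u\in\R^{\mu_k}$ let $u^{(a)}\in\R^{\mu_a}$ be the vector of its first $\mu_a$ coordinates.

Let $1\leq\ell\leq k$. A \emph{state of level $\ell$} is an injective map $w:\{\ell+1\stb k\}\to[k]$. We write $S\subseteq[k]$ for the complement of its image, so that $|S|=\ell$. Given $w$ and real linear maps $\al_1\stb\al_{\ell-1}:\R^{\mu_k}\to\C$, let $\mathcal E(w,\al)$ be the following system for the matrix $v$ with columns $v_1\stb v_k\in\R^{\mu_k}$:
\begin{align}
v_{w(a)}^{(a)}&=0&&(\ell<a\leq k),\label{eq:E1}\\
\rk\,\big(v_j^{(a)}\big)_{j\in S}&\leq a-1&&(1\leq a\leq\ell),\label{eq:E2}\\
\rk\,\big(z_j\al_1(v_j)\stb z_j\al_a(v_j)\big)_{j\in S}&\leq a&&(1\leq a\leq\ell-1).\label{eq:E3}
\end{align}
The rank in \eqref{eq:E3} is the real rank of $\ell$ vectors in $\C^a=\R^{2a}$. The equations of a rank condition are the corresponding minors.

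Now let $\ell\geq2$, and put $\al=(\al_1\stb\al_{\ell-1})$. We call $\al$ \emph{adapted} if $\al(u)$ depends only on $u^{(\ell)}$, and $\al$ maps the span of the basis vectors with indices in $(\mu_{\ell-1},\mu_\ell]$ onto $\C^{\ell-1}$. Since $\mu$ is spaced, the adapted maps are dense among those which depend only on $u^{(\ell)}$.

A solution $v$ of $\mathcal E(w,\al)$ is \emph{regular at $j\in S$} if $v_j^{(\ell)}=0$ and the vectors $\al(v_l)$, $l\in S\setminus\{j\}$, are linearly independent over $\C$. It is \emph{regular} if this holds for some $j$.

\begin{proposition}\label{prop:codim}
Let $\ell\geq2$ and let $\al$ be adapted. Then the real solutions of $\mathcal E(w,\al)$ have codimension at least $|\mu|$ in $(\R^{\mu_k})^k$. Those which are not regular have codimension at least $|\mu|+1$.
\end{proposition}

\begin{proof}
Put $c_a=\mu_1+\dots+\mu_a$. The conditions \eqref{eq:E1} concern the columns outside $S$, and have codimension $|\mu|-c_\ell$. The other conditions concern only the submatrix formed by the first $\mu_\ell$ rows and the columns in $S$. So we must prove the bounds $c_\ell$ and $c_\ell+1$ for this submatrix.

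By \eqref{eq:E2} with $a=\ell$, there is $t\in\PP(\R^S)$ such that all its rows lie in the hyperplane $t^\perp$. Fix $t$. The matrices with rows in $t^\perp$ form a linear space $L_t$ of codimension $\mu_\ell$. For such a matrix set
\[
r_a=\big(z_j\al_a(v_j)\big)_{j\in S}\ \in\ H_t:=\Big\{y\in\C^S:\ \sum_jt_jz_j^{-1}y_j=0\Big\}.
\]
Consider the real linear map
\[
L_t\longrightarrow(t^\perp)^{\mu_{\ell-1}}\times H_t^{\ell-1}
\]
which records the first $\mu_{\ell-1}$ rows and the sequence $(r_a)$. It is surjective because $\al$ is adapted. The conditions \eqref{eq:E2} with $a<\ell$ concern the first factor. The conditions \eqref{eq:E3} say that the sequence in the second factor is thin. Hence the codimensions of these two sets of conditions add.

On the first factor, the conditions give a complete flag $A_\bullet$ in $t^\perp$ such that the rows with index in $(\mu_{a-1},\mu_a]$ lie in $A_{a-1}$. So their codimension is at least
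\[
\sum_{a=1}^{\ell-1}(\mu_a-\mu_{a-1})(\ell-a)-\tbinom{\ell-1}2=c_{\ell-1}-\tbinom{\ell-1}2 .
\]

Suppose that $t$ is the $j$th coordinate point. Then $v_j^{(\ell)}=0$ and $H_t=\C^{S\setminus\{j\}}$. By Lemma \ref{lem:thin} i) the total codimension is at least $\mu_\ell+c_{\ell-1}=c_\ell$. If $v$ is not regular at $j$, then the $r_a$ are dependent, and the codimension is at least $c_\ell+1$.

Suppose that $t$ has at least two nonzero coordinates. Then $H_t\neq\overline{H_t}$, by the choice of the $z_j$. Apply Lemma \ref{lem:thin} ii), and take the union over the $(\ell-1)$-dimensional set of such $t$. The resulting codimension is at least
\[
\mu_\ell+c_{\ell-1}-\tbinom{\ell-1}2+\tbinom\ell2+1-(\ell-1)=c_\ell+1 .\qedhere
\]
\end{proof}

For $j\in S$, let $w^j$ be the state of level $\ell-1$ which extends $w$ by $\ell\mapsto j$.

\begin{lemma}\label{lem:tangent}
Let $\al$ be adapted, and let $v$ be a real solution of $\mathcal E(w,\al)$ which is regular at $j$. Then $v$ solves $\mathcal E(w^j,\al)$. Moreover, a real tangent vector $\dot v$ at $v$ which is annihilated by the differentials of the equations of $\mathcal E(w,\al)$ is also annihilated by those of $\mathcal E(w^j,\al)$.
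\end{lemma}

\begin{proof}
The equations of $\mathcal E(w^j,\al)$ are $v_j^{(\ell)}=0$ together with some of the equations of $\mathcal E(w,\al)$. So we only need to show that $\dot v_j^{(\ell)}=0$.

Suppose that a real matrix $A$ has zero $j$th column and that its other columns are independent. If $\dot A$ is annihilated by the differentials of the maximal minors, then $\dot A_j\wedge\bigwedge_{l\neq j}A_l=0$, so $\dot A_j$ lies in the span of the other columns. By regularity this applies to \eqref{eq:E2} with $a=\ell$ and to \eqref{eq:E3} with $a=\ell-1$. We obtain real numbers $t_l,t'_l$ with
\[
\dot v_j^{(\ell)}=\sum_{l\neq j}t_l\,v_l^{(\ell)},\qquad z_j\al(\dot v_j)=\sum_{l\neq j}t'_l\,z_l\al(v_l).
\]
Apply $\al$ to the first equation. Since the $\al(v_l)$ are independent over $\C$, we get $z_jt_l=z_lt'_l$. As $z_j/z_l\notin\R$, all $t_l$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:staircase}}\label{subsec:induction}
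Consider a finite list of systems of real multihomogeneous equations on $\Pi$. A real solution of a system is \emph{simple} if the differentials of the equations span the cotangent space of $\Pi$ there. Call the list \emph{good} if all real solutions of its systems are simple, and their numbers add up to at most $M$.

Being good is an open condition on the coefficients. Indeed, at a simple solution some $|d|$ of the equations are local coordinates. After a small perturbation they are still coordinates on a fixed small ball, so this ball contains at most one solution, and it is simple. By compactness, no solutions appear outside these balls.

Choose linear maps $\pi^i:\R^n\to\R^{\mu^i_k}$ for $i\in[m]$. For a point of $\Pi$ represented by $u=(u_1\stb u_k)$ with $u_j\in V_j$, let $\pi^iu$ be the matrix with columns $\pi^i(u_j)$. Given maps $\al^i$ and states $\mathbf w=(w_1\stb w_m)$ of level $\ell$, consider the system
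\[
\mathcal E(\mathbf w):\qquad \pi^iu\ \text{ solves }\ \mathcal E(w_i,\al^i)\ \text{ for every }i\in[m],
\]
where the $i$th model system is formed with $\mu^i$. We prove the following claim by induction on $\ell$.

\medskip
\noindent\textbf{Claim.} \emph{There are maps $\pi^i$, and maps $\al^i_1\stb\al^i_{\ell-1}$ depending only on the first $\mu^i_\ell$ coordinates, such that the list of all systems $\mathcal E(\mathbf w)$ of level $\ell$ is good.}
\medskip

Let $\ell=1$. Each state extends uniquely to a permutation of $[k]$. The system $\mathcal E(\mathbf w)$ is linear, and it imposes
\[
e_j=\sum_i\mu^i_{w_i^{-1}(j)}
\]
equations on $u_j$. Note that $|e|=|d|$. So for general $\pi$ it has a single simple solution if $e=d$, and no solution otherwise. The entries of each $\mu^i$ are distinct, so exactly $M$ tuples $\mathbf w$ satisfy $e=d$.

Let $\ell\geq2$, and take data for which the list of level $\ell-1$ is good. By openness, we may perturb $\al^i_1\stb\al^i_{\ell-2}$ and choose $\al^i_{\ell-1}$ so that every $\al^i$ is adapted for level $\ell$, while the list of level $\ell-1$ stays good.

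Let $u$ range over the product of the unit spheres of the $V_j$, which has dimension $|d|$. For fixed $u$, the map $\pi\mapsto(\pi^iu)_i$ is a linear surjection. Consider the pairs $(\pi,u)$ such that $u$ solves a system of level $\ell$, and $\pi^iu$ is not regular for at least one $i$. By Proposition \ref{prop:codim} they form a set of codimension at least $\sum|\mu^i|+1=|d|+1$. Its projection to the space of all $\pi$ is therefore nowhere dense. So after a small perturbation of $\pi$, the list of level $\ell-1$ is still good, and for every real solution $u$ of a system $\mathcal E(\mathbf w)$ of level $\ell$ all the $\pi^iu$ are regular.

By Lemma \ref{lem:tangent}, such a $u$ solves $\mathcal E(\mathbf w')$ for some $\mathbf w'$ of level $\ell-1$ which extends $\mathbf w$. It is a simple solution of $\mathcal E(\mathbf w')$, so by the same lemma it is a simple solution of $\mathcal E(\mathbf w)$. The assignment $(\mathbf w,u)\mapsto(\mathbf w',u)$ is injective, because $\mathbf w'$ determines $\mathbf w$. Hence the list of level $\ell$ is good, and the Claim is proved.

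At level $k$ there is only one system. Define $\tau^i:\R^n\to\C^{k-1}=\R^{2k-2}$ by $\tau^i|_{V_j}=z_j\,\al^i\circ\pi^i$. For $U=\langle u_1\stb u_k\rangle$ the system says that, for all $i$ and $a$,
\begin{itemize}
\item the first $\mu^i_a$ components of $\pi^i$ have rank at most $a-1$ on $U$,
\item the first $2a$ real components of $\tau^i$ have rank at most $a$ on $U$.
\end{itemize}
Now perturb all the $\pi^i$ and $\tau^i$ independently. The system stays good, and the maps become surjective. The two conditions then define Schubert varieties $\si_{\la(\mu^i)}$ and $\si_\de$, with respect to the flags of kernels. By Kleiman's theorem we may also assume that these flags, together with $E_\bullet$ and $E'_\bullet$, are generic. This is a generic instance of $\cP$ with at most $M$ real solutions. \qed

\begin{remark}
The extra unit of codimension in Lemma \ref{lem:thin} ii) is a real phenomenon. For $k=2$ and $v_2=tv_1$, condition \eqref{eq:E3} reads $t\,|\al_1(v_1)|^2=0$. Over $\C$ the second factor defines two conjugate hypersurfaces, while its real zero set has codimension two.
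\end{remark}

\section{The complexity of the real Horn problem}

\subsection{Packings}
A \emph{packing problem} consists of positive integers $b_1\stb b_m$ (weights), $T_1\stb T_k$ (capacities) and $r_1\stb r_k$, with $k\geq2$, $\sum b_i=\sum T_j$ and $\sum r_j=m$. A \emph{packing} is a map $f:[m]\to[k]$ such that $\sum_{f(i)=j}b_i=T_j$ for all $j$. We call the problem \emph{balanced} if every packing satisfies $|f^{-1}(j)|=r_j$ for all $j$.

\begin{lemma}\label{lem:monomials}
Given a balanced packing problem in unary, one can compute in polynomial time spaced sequences $\mu^1\stb\mu^m$ and a vector $d$, also in unary, such that $|d|=\sum|\mu^i|$ and $[x^d]\,\mon_{\mu^1}\cdots\mon_{\mu^m}$ is the number of packings.
\end{lemma}

\begin{proof}
Let $g=2k$ and $C=mk^2g$. Let $\ep^j\in\N^k$ be obtained from $(0,g\stb(k-2)g)$ by inserting a zero in position $j$. Set
\[
\mu^i=(0,g\stb(k-2)g,\ Cb_i),\qquad d=C\cdot(T_1\stb T_k)+\sum_jr_j\ep^j .
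\]
The $\mu^i$ are spaced, and $|d|=\sum|\mu^i|$.

The exponent of a monomial of $\mon_{\mu^i}$ has the form $Cb_i\,e_{f(i)}+\eta^i$. Here $e_j$ is the $j$th basis vector, and $\eta^i$ vanishes in position $f(i)$ and is a permutation of $(0,g\stb(k-2)g)$ elsewhere. The entries of $\sum\eta^i$ and of $\sum r_j\ep^j$ are less than $C$. So the exponents add up to $d$ iff $f$ is a packing and $\sum\eta^i=\sum r_j\ep^j$.

Since the problem is balanced, the last equation says that $\sum\eta^i=\sum\ep^{f(i)}$. By the rearrangement inequality $\sum_jj\,\eta^i_j\leq\sum_jj\,\ep^{f(i)}_j$, with equality only if $\eta^i=\ep^{f(i)}$. So each packing contributes exactly one term.
\end{proof}

\subsection{Three Schubert varieties}
Let $\#\varphi$ denote the number of satisfying assignments of a 3-CNF formula $\varphi$. We use two results from complexity theory.
\begin{itemize}
\item[(A)] (Hunt--Marathe--Radhakrishnan--Stearns \cite[Section 3]{HMRS}.) From $\varphi$ one can compute in polynomial time a family of 3-element subsets of a finite set which has exactly $\#\varphi$ \emph{exact covers}, that is, subfamilies which partition the set.
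\item[(B)] (Valiant--Vazirani \cite{VV}.) There is a randomized polynomial time algorithm $\varphi\mapsto\psi$ on 3-CNF formulas with the following properties. If $\#\varphi=0$, then $\#\psi=0$. If $\#\varphi>0$, then $\#\psi=1$ with probability at least an inverse polynomial in the length of $\varphi$.
\end{itemize}
In (A) we may assume that every element lies in some member of the family. Otherwise there is no exact cover, and we replace the family by $\{123,145,146\}$.

\begin{theorem}\label{thm:hard}
There is a deterministic polynomial time algorithm which assigns to a 3-CNF formula $\varphi$ a zero-dimensional Schubert problem $\cP_\varphi=(\al,\be,\ga)$ on a Grassmannian, written in unary, such that
\[
\low\cP_\varphi\leq\#\varphi,\qquad\low\cP_\varphi\equiv\#\varphi\pmod2 .
\]
In particular, $\cP_\varphi$ is not solvable over $\R$ if $\#\varphi=0$, and it is solvable over $\R$ if $\#\varphi$ is odd.
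\end{theorem}

\begin{proof}
By (A) and Lemma \ref{lem:cover} we obtain a balanced packing problem in unary with $\#\varphi$ packings. Lemma \ref{lem:monomials} turns it into a problem $\cP(d;\mu^1\stb\mu^m)$ of polynomial size with $M=\#\varphi$. Now apply Theorem \ref{thm:staircase} and Lemma \ref{lem:three}.
\end{proof}

\begin{corollary}\label{cor:hard}
The real Horn problem, restricted to zero-dimensional problems written in unary, is NP-hard under randomized reductions. Moreover:
\begin{itemize}
\item[i)] If it has a polynomial time algorithm, then $\mathrm{NP}=\mathrm{RP}$. The same holds if $\low\cP$ can be approximated in polynomial time within any multiplicative factor.
\item[ii)] If the set of triples which are not solvable over $\R$ lies in $\mathrm{NP}$, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, so the polynomial hierarchy collapses.
\end{itemize}
\end{corollary}

\begin{proof}
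The reduction is $\varphi\mapsto\cP_\psi$, with $\psi$ as in (B). If $\varphi$ is unsatisfiable, then $\low\cP_\psi=0$. Otherwise $\low\cP_\psi=1$ with inverse polynomial probability. Repeating the reduction gives i).

For ii), repeat it until the failure probability is less than the inverse of the number of formulas of the given length. Then a single choice of the random bits works for all these formulas, and we take it as advice. With this choice, $\varphi$ is unsatisfiable iff none of the resulting problems is solvable over $\R$. The collapse is Yap's theorem \cite{Yap}.
\end{proof}

\subsection{Transversal lines}
Let $a_1\stb a_r\leq n-2$ be nonnegative integers with sum $2n-4$. By the Pieri rule, linear subspaces of $\PP^{n-1}$ of codimensions $a_i+1$ always have a complex transversal line.

\begin{theorem}\label{thm:hardlines}
Given such $n,a_1\stb a_r$ in binary, it is NP-hard under randomized reductions to decide whether real subspaces of these codimensions always have a real transversal line.
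\end{theorem}

\begin{proof}
Let $S_1\stb S_m\subseteq[N]$ be the family given by (A). Set
\[
b_i=\sum_{u\in S_i}(m+1)^u,\qquad d_1=\sum_{u=1}^N(m+1)^u,\qquad d_2=\sum_ib_i-d_1\geq0 .
\]
No carries occur in base $m+1$, so the coefficient of $x_1^{d_1}x_2^{d_2}$ in $\prod(x_1^{b_i}+x_2^{b_i})$ is the number of exact covers. For $k=2$ and $\mu^i=(0,b_i)$, all partitions in $\cP(d;\mu^1\stb\mu^m)$ have at most one row. We conclude by Theorem \ref{thm:staircase} and (B).
\end{proof}

\section{Real lines which cohomology does not detect}

\subsection{Hopf's problem}
A bilinear map $f:\R^p\times\R^q\to\R^d$ is \emph{nonsingular} if $f(t,x)=0$ implies $t=0$ or $x=0$. Determining the triples $(p,q,d)$ for which such a map exists is a classical problem of Hopf and Stiefel. It is closely tied to the immersions of real projective spaces, see \cite[Chapter 12]{Shapiro}.

The following proposition is an instance of the correspondence between Schubert problems and subrepresentations of quivers, cf.\ \cite{DSW}. For $p=2$ and $d=q$ it is the usual translation of the problem of four subspaces into an eigenvalue problem, as in \cite{Vakil}, \cite{FMreal}.

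\begin{proposition}\label{prop:hopf}
Let $0\leq d<pq$ and $n=(p+1)q-d$. The following are equivalent.
\begin{itemize}
\item[i)] For every subspace $A\subseteq\R^n$ of dimension $q$, and all subspaces $K_0\stb K_p$ of codimension $q$, some real 2-plane meets each of them nontrivially.
\item[ii)] There is no nonsingular bilinear map $\R^p\times\R^q\to\R^d$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement i) may be tested on a dense set of configurations. So we may assume that $\R^n=A\oplus K_0$, that $K_i$ is the graph of a linear map $\phi_i:K_0\to A$ for $i\in[p]$, and that
\[
\phi=(\phi_1\stb\phi_p):K_0\to\R^p\otimes A
\]
is injective. The image of $\phi$ is then an arbitrary subspace of codimension $d$.

A 2-plane meeting $A$ and $K_0$ is spanned by nonzero vectors $x\in A$ and $y\in K_0$. It meets $K_i$ iff $\phi_i(y)\in\R x$. So a solution exists iff the image of $\phi$ contains a tensor of rank one. Finally, a bilinear map is nonsingular iff its kernel in $\R^p\otimes\R^q$ contains no tensor of rank one. So a nonsingular map to $\R^d$ exists iff some subspace of codimension $d$ contains no such tensor.
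\end{proof}

By Adams' theorem \cite{Adams}, \cite{ALP}, a nonsingular bilinear map $\R^p\times\R^q\to\R^q$ exists iff $p\leq\rho(q)$.

\begin{corollary}\label{cor:adams}
Let $p\geq2$ and $n=pq$. The problem $\si_{n-q-1}\,\si_{q-1}^{\,p+1}$ on $\Gr_2(\R^n)$ has expected dimension $p-2$. It is solvable over $\R$ iff $p>\rho(q)$.
\end{corollary}

The case $p=q=2$ is the problem of four lines in $\PP^3$. At the other extreme, the corollary shows that a problem which is solvable over $\C$ can fail to be solvable over $\R$ in arbitrarily large expected dimension.

\subsection{Vanishing of the cohomological bounds}
To prove solvability by Schubert calculus one may first strengthen the conditions, and then multiply their classes, either modulo 2 or with twisted integer coefficients. Neither works in the following case.

\begin{theorem}\label{thm:blind}
Let $q$ be a power of $2$, let $\rho(q)<p\leq q$, and put $n=pq$. Let $\nu,\nu^0\stb\nu^p\subseteq2\times(n-2)$ be partitions with $\nu_1\geq n-q-1$ and $\nu^i_1\geq q-1$ for all $i$. Then
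\[
[\si_\nu][\si_{\nu^0}]\cdots[\si_{\nu^p}]=0\qquad\text{in }H^*(\Gr_2(\R^n);\F_2).
\]
If each of these Schubert varieties is a cycle with integer coefficients, possibly twisted by a line bundle, then the product of their integral classes vanishes as well.
\end{theorem}

\begin{proof}
Take $\si_\nu$ and $\si_{\nu^0}$ with respect to opposite flags $E_\bullet$ and $E'_\bullet$. Since $E_q\cap E'_{n-q}=0$, their intersection is the possibly empty product $R=\PP(A)\times\PP(K)$, where
\[
A=E_{n-1-\nu_1}\cap E'_{n-\nu^0_2}\subseteq E_q,\qquad K=E'_{n-1-\nu^0_1}\cap E_{n-\nu_2}\subseteq E'_{n-q}.
\]
The product $[\si_\nu][\si_{\nu^0}]$ is supported on the submanifold $R$. So with any coefficients, the full product vanishes if $[\si_{\nu^1}]\cdots[\si_{\nu^p}]$ restricts to zero on $R$.

Let $x,y\in H^1(R;\F_2)$ be the hyperplane classes. They satisfy $x^q=0$ and $y^{(p-1)q}=0$. The class $[\si_\la]$ restricts to $s_\la(x,y)$. If $\la_1\geq q-1$, then
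\[
s_\la(x,y)=\sum_{j=\la_2}^{\la_1}x^jy^{|\la|-j}=x^{\la_2}y^{\la_1-q+1}\sum_{j=0}^{q-1}x^jy^{q-1-j}.
\]
As $q$ is a power of $2$, the last sum equals $(x+y)^{q-1}$. So the restricted product is a multiple of $(x+y)^{p(q-1)}$. Since $p\leq q$ we have $p(q-1)\geq(p-1)q$, and
\[
(x+y)^{(p-1)q}=(x^q+y^q)^{p-1}=y^{(p-1)q}=0 .
\]
This proves the first claim.

By transfer, the rational cohomology of $R$, twisted by any line bundle, injects into the rational cohomology of the product of two spheres which covers $R$. There, any product of three classes of positive degree is zero. The hypotheses force $q\geq16$ and $p\geq10$, so the product $c$ of the integral classes is torsion. Its reduction modulo 2 vanishes, so $c=2c'$ for a torsion class $c'$. Hudson, Matszangosz and Wendt \cite{HMW} proved that all torsion in the integral cohomology of a real flag manifold of type A, twisted by any line bundle, has order 2. Hence $c=0$.
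\end{proof}

\begin{example}
In $\R^{160}$, a subspace of dimension $16$ and eleven subspaces of codimension $16$ are always met by a real 2-plane. No product of Schubert classes as above proves this. By Lemma \ref{lem:three}, Hopf's problem is also a special case of the real Horn problem.
\end{example}

We end with a question about the case which Theorem \ref{thm:staircase} leaves open.

\begin{question}\label{q:even}
Is $\low\cP(d;\mu^1\stb\mu^m)=0$ whenever $M$ is even?
\end{question}

If so, then the proof of Theorem \ref{thm:hard} shows that the real Horn problem is $\oplus\mathrm P$-hard under deterministic reductions.

\appendix

\section{Exact covers and packings}

Strong NP-hardness of packing problems is classical, and the encoding by digits below follows Garey and Johnson \cite{GJ}. We include a proof because we need a balanced problem and the exact number of packings.

\begin{lemma}\label{lem:cover}
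Let $S_1\stb S_h$ be 3-element sets with union $[N]$. One can compute in polynomial time a balanced packing problem, written in unary, whose packings are in bijection with the exact covers.
\end{lemma}

\begin{proof}
We first pass to orientations of a graph. It has \emph{element vertices} $u,u'$ for $u\in[N]$, and \emph{set vertices} $S_t,S'_t$ for $t\in[h]$. For $u\in S_t$, join $u$ to $S_t$ and $u'$ to $S'_t$ by edges of weight $1$. Join $S_t$ to $S'_t$ by an edge of weight $3$. Define the demands of the vertices by
\[
D(S_t)=D(S'_t)=3,\qquad D(u)=1,\qquad D(u')=\deg u-1 .
\]
The total weight and the total demand are both $9h$.

Consider the orientations in which the weight entering each vertex equals its demand. Each set vertex receives either its heavy edge alone, or its three light edges. So the orientation is determined by the set $I$ of those $t$ for which the heavy edge enters $S_t$. The demands at $u$ and at $u'$ both say that $u\in S_t$ for exactly one $t\in I$. Hence these orientations are in bijection with the exact covers.

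Next we define a packing problem with vector weights, whose bins are the vertices. Number the edges $e=1\stb7h$ and the element vertices $1\stb2N$. Let $c(e)$ be the weight of $e$. Let $a(e)$ be the number of its element vertex, or $0$ if $e$ is heavy. Put
\[
\theta(e)=\big(1,\ e,e^2,e^3,e^4,\ a(e),a(e)^2\big).
\]
Each edge gives two items, with weights $(0,\theta(e))$ and $(c(e),\theta(e))$ in $\N^8$. The vertex $y$ has capacity $\big(D(y),\sum_{e\ni y}\theta(e)\big)$. The total weight equals the total capacity.

In a packing, each vertex $y$ receives $r_y=\deg y$ items, so the problem is balanced. A set vertex receives four items. Four numbers are determined by their first four power sums, so it receives exactly one item of each of its edges. One item of each light edge is left. The items received by the element vertex with number $a$ satisfy $\sum(a(e)-a)^2=0$, so they are the remaining items of its own edges. Thus the two items of each edge go to its two endpoints. Orient the edge towards the endpoint which receives $(c(e),\theta(e))$. By the first coordinate, this is a bijection between the packings and the orientations considered above.

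Finally, let $Q$ exceed every coordinate of the total weight by at least one, with $Q$ polynomial in $h$. Read all vectors as integers with eight digits in base $Q$. No carries occur, so the packings are unchanged. The resulting weights and capacities are positive and less than $Q^8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem{ALP} J.~F. Adams, P.~D. Lax and R.~S. Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. 16 (1965), 318--322.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BI} P. B\"urgisser and C. Ikenmeyer, \emph{Deciding positivity of Littlewood--Richardson coefficients}, SIAM J. Discrete Math. 27 (2013), 1639--1681.

\bibitem{DM} J.~A. De Loera and T.~B. McAllister, \emph{On the computation of Clebsch--Gordan coefficients and the dilation effect}, Experiment. Math. 15 (2006), 7--19.

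\bibitem{DSW} H. Derksen, A. Schofield and J. Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. London Math. Soc. 76 (2007), 135--147.

\bibitem{FMreal} L.~M. Feh\'er and \'A.~K. Matszangosz, \emph{Real solutions of a problem in enumerative geometry}, arXiv:1401.4638.

\bibitem{FMhalving} L.~M. Feh\'er and \'A.~K. Matszangosz, \emph{Halving spaces and lower bounds in real enumerative geometry}, arXiv:2006.11251.

\bibitem{FultonHorn} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, Freeman, 1979.

\bibitem{HHS} N. Hein, C.~J. Hillar and F. Sottile, \emph{Lower bounds in real Schubert calculus}, arXiv:1308.4381.

\bibitem{HMW} T. Hudson, \'A.~K. Matszangosz and M. Wendt, \emph{Chow--Witt rings and topology of flag varieties}, J. Topol. 17 (2024), arXiv:2302.11003.

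\bibitem{HMRS} H.~B. Hunt III, M.~V. Marathe, V. Radhakrishnan and R.~E. Stearns, \emph{The complexity of planar counting problems}, SIAM J. Comput. 27 (1998), 1142--1167.

\bibitem{Kleiman} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Klyachko} A.~A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{Matszangosz} \'A.~K. Matszangosz, \emph{On the cohomology rings of real flag manifolds: Schubert cycles}, arXiv:1910.11149.

\bibitem{MT} E. Mukhin and V. Tarasov, \emph{Lower bounds for numbers of real solutions in problems of Schubert calculus}, arXiv:1404.7194.

\bibitem{MNS} K.~D. Mulmuley, H. Narayanan and M. Sohoni, \emph{Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient}, J. Algebraic Combin. 36 (2012), 103--110.

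\bibitem{Shapiro} D.~B. Shapiro, \emph{Compositions of quadratic forms}, de Gruyter, 2000.

\bibitem{Vakil} R. Vakil, \emph{Schubert induction}, Ann. of Math. 164 (2006), 489--512.

\bibitem{VV} L.~G. Valiant and V.~V. Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. 47 (1986), 85--93.

\bibitem{Yap} C.~K. Yap, \emph{Some consequences of non-uniform conditions on uniform classes}, Theoret. Comput. Sci. 26 (1983), 287--300.

\bibitem{Zelevinsky} A. Zelevinsky, \emph{Littlewood--Richardson semigroups}, in: New perspectives in algebraic combinatorics, Cambridge Univ. Press, 1999, 337--345.

\bibitem{Margins} \emph{A complexity dichotomy for counting matrices with prescribed margins}, preprint (2026), arXiv:2612.34544.

\bibitem{Sandwich} \emph{A Schubert sandwich: \#P-hardness and conditional completeness}, preprint (2026), arXiv:2612.11453.

\end{thebibliography}

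\end{document}
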